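\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^3\setminus\{0\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dc}{\mathrm{d}_{cyl}}
\newcommand{\Bc}{B_{cyl}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Concentration on circles by maximization on a ball]
{Magnetic nonlinear Schr\"odinger equation: concentration on circles by maximization on a ball}
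\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Cingolani and Nys on cylindrically symmetric solutions of
\[
(i\eps\nabla+A)^2u+Vu=|u|^{p-2}u,\qquad x\in\R^3,
\]
that concentrate, as $\eps\to0$, on a circle selected jointly by $A$ and $V$. Every $p>2$ is covered, and $V\ge0$ may be singular at the origin and, if $p>4$, compactly supported. The solution is a multiple of a maximizer of a weakly continuous functional on a ball of a Hilbert space, the ball being just large enough to contain one peak. No minimax theorem, Palais--Smale condition or Hardy potential is needed, and the only barrier is explicit. We also show that the pointwise inequality $|u|>0$, which appears in the original statement, holds almost everywhere but can fail at some points.

\smallskip\noindent
\emph{Keywords.} Nonlinear Schr\"odinger equation; magnetic field; semiclassical limit; concentration on curves; constrained maximization.
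\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A self-attracting quantum wave subject to a magnetic potential $A$ and an electric potential $U$ is commonly modelled by
\[
i\hbar\,\partial_t\Psi=(i\hbar\nabla+A)^2\Psi+U\Psi-|\Psi|^{p-2}\Psi,\qquad p>2 .
\]
With $\eps=\hbar$ and $V=U-E$, the profile of a standing wave $\Psi=e^{-iEt/\hbar}u(x)$ solves
\begin{equation}\label{eq:nls}
(i\eps\nabla+A)^2u+Vu=|u|^{p-2}u,\qquad x\in\R^3 .
\end{equation}
We are concerned with the semiclassical regime $\eps\to0$.

\medbreak
For $A=0$, solutions concentrating at a critical point of $V$ go back to Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{dPF} reached arbitrary local minima by modifying the nonlinearity away from the well, and their method was extended to decaying and to compactly supported potentials in \cite{BVS,MVS}. Concentration on spheres was obtained by Ambrosetti, Malchiodi and Ni \cite{AMN}, and Bonheure, Di Cosmo and Van Schaftingen \cite{BDV} treated spheres of lower dimension with singular or vanishing potentials.

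For $A\ne0$, the existence theory starts with Esteban and Lions \cite{EL}. The solutions of Kurata \cite{Ku} and of Cingolani and Secchi \cite{CS} concentrate at points that are determined by $V$ alone; see \cite{DV} for stronger fields. Bonheure, Cingolani and Nys \cite{BCN} discovered that $A$ does enter the location when the solutions concentrate on a circle. Our purpose is to prove their theorem by a simpler argument.

\medbreak
We recall the setting. Let $\Hh$ be the $x_3$-axis, and let $G$ be the group generated by the rotations about $\Hh$ and the reflection in the plane $\Hh^\perp$. We assume throughout that $A\in C^1(\R^3,\R^3)$, $0\le V\in C(\Rp)$, and
\begin{equation}\label{eq:sym}
A(gx)=gA(x),\qquad V(gx)=V(x)\qquad\text{for all }g\in G .
\end{equation}
In cylindrical coordinates $(\rho,\theta,x_3)$, with radial and azimuthal unit vectors $\e_n$ and $\e_\tau$, this means that $A=\phi\,\e_n+c\,\e_\tau+A_3\,\e_3$, where $\phi,c,A_3,V$ do not depend on $\theta$, $A_3$ is odd in $x_3$ and the others are even. For small exponents we need the condition
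\begin{equation}\tag{$V^\infty$}
\liminf_{|x|\to\infty}|x|^2V(x)>0 .
\end{equation}
The effective potential and the concentration function are
\[
W=V+c^2,\qquad \M=2\pi\rho\,W^{\frac2{p-2}}\,S^{\frac p{p-2}},
\qquad\text{where }\ S=\inf_{0\ne v\in H^1(\R^2)}\frac{\|\nabla v\|_2^2+\|v\|_2^2}{\|v\|_p^2}>0 .
\]
This $\M$ differs from that of \cite{BCN} by an immaterial constant factor. We write $\dc$ for the Euclidean distance in the variables $(\rho,x_3)$, and $\Bc(x,r)=\{y\in\R^3:\dc(x,y)<r\}$. Finally, $\Lambda$ is a bounded open $G$-invariant set such that $\bar\Lambda\cap\Hh=\emptyset$, $\Lambda\cap\Hh^\perp\neq\emptyset$ and
\begin{equation}\label{eq:Lambda}
\inf_{\bar\Lambda}V>0,\qquad
m:=\inf_{\Lambda\cap\Hh^\perp}\M<\inf_{\partial\Lambda\cap\Hh^\perp}\M,\qquad
m<2\inf_\Lambda\M .
\end{equation}

\begin{theorem}\label{thm:main}
Let $p>2$ and assume \eqref{eq:sym} and \eqref{eq:Lambda}. If $p\le4$, assume also $(V^\infty)$. There are $\eps_0,C,\lambda>0$ such that, for $0<\eps<\eps_0$,
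\begin{itemize}
\item[(i)] equation \eqref{eq:nls} has a $G$-invariant weak solution $u_\eps$, of class $C^{1,\alpha}_{\rm loc}(\Rp)$ for all $\alpha\in(0,1)$, with $(i\eps\nabla+A)u_\eps$ and $\sqrt V u_\eps$ in $L^2(\R^3)$; under $(V^\infty)$, also $u_\eps\in L^2(\R^3)$.
\end{itemize}
The maximum of $|u_\eps|$ is attained at a point $x_\eps\in\Lambda$, hence on a circle, and
\begin{itemize}
\item[(ii)] $\liminf_{\eps\to0}|u_\eps(x_\eps)|>0$;
\item[(iii)] $\lim_{\eps\to0}\M(x_\eps)=\inf_{\Lambda\cap\Hh^\perp}\M$;
\item[(iv)] $\limsup_{\eps\to0}\dc(x_\eps,\Hh^\perp)/\eps<\infty$;
\item[(v)] $\liminf_{\eps\to0}\dc(x_\eps,\partial\Lambda)>0$;
\item[(vi)] for all $x\neq0$,
\[
|u_\eps(x)|\le C\exp\Big(-\frac\lambda\eps\,\frac{\dc(x,x_\eps)}{1+\dc(x,x_\eps)}\Big)(1+|x|)^{-1};
\]
\item[(vii)] $|u_\eps|>0$ almost everywhere, and everywhere in $\Rp$ if $(\nabla\times A)\cdot\e_\tau\equiv0$, as for a constant field.
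\end{itemize}
\end{theorem}

\begin{remark}\label{rem:statement}
This is \cite[Theorem 1.1]{BCN}, with $C,\lambda$ independent of $\eps$ and with no smoothness required of $\Lambda$. It departs from the printed wording in three places, where that wording needs correction.
\begin{itemize}
\item[(a)] The printed theorem asks for $(V^\infty)$ when $p\in(2,4)$. The standing assumptions and the proof in \cite{BCN} require it for $p\in(2,4]$, as we do.
\item[(b)] It refers to a problem that includes the condition $u\in L^2$. As explained in \cite[Remark 1.2]{BCN}, this is claimed only under $(V^\infty)$.
\item[(c)] Its estimate (vi) begins with ``$0<|u_\eps(x)|$'' for all $x\ne0$. No argument is given for this inequality, and for complex-valued solutions it is false in general. Assertion (vii) takes its place.
\end{itemize}
Proposition \ref{prop:fast} shows that the printed statement fails without the provisos (a) and (b). Proposition \ref{prop:zeros} gives admissible data for which, along a sequence $\eps\to0$, \emph{every} bounded invariant solution has a zero.
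\end{remark}

The proof in \cite{BCN} applies the mountain pass theorem to a functional penalized by a Hardy potential. It verifies the Palais--Smale condition, describes the complex ground states of the limit problem, bounds the action from below both near the peaks and away from them, and takes a comparison principle and the exterior barriers from \cite{BDV}.

We instead maximize a truncated $L^p$ integral among the invariant functions whose rescaled quadratic energy is at most $m$. A maximizer exists by weak compactness, and one test function shows that its Lagrange multiplier is at most $1+o(1)$. From then on we only use that its modulus is a subsolution of a real equation. A peak at $x$ costs energy at least $\M(x)$, the energy density is nonnegative, and the total is $m$. So there is a single peak, at a minimum point of $\M$. The ordinary maximum principle then shows that the truncation is inactive, and the multiplier is removed by homogeneity. Only $W$ is used in the estimates, so the first condition in \eqref{eq:Lambda} could be weakened to $\inf_{\bar\Lambda}W>0$.

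Several ingredients are borrowed. Modifying the nonlinearity outside $\Lambda$ and excluding a second peak by its energy are ideas of \cite{dPF}, and the use of the mirror image of the peak is as in \cite{BCN}. The bounded truncation, with a level read off from a supersolution, was used by Moroz and Van Schaftingen \cite{MVSc} for the Choquard equation, within a minimax scheme. Constrained extremal problems, followed by a rescaling of the multiplier, were used for semiclassical states by Byeon and Wang \cite{BW1,BW2}. The hyperbolic cosine in the barrier comes from \cite{BVS,MVS}. What we add is the choice of the extremal problem and the resulting economy in the rest of the proof.

\medbreak
Section \ref{s:frame} sets up the function spaces, and Section \ref{s:limit} contains the two facts we need about the planar problem. The maximizer is constructed in Section \ref{s:pen} and its peak is located in Section \ref{s:asym}. Assertions (i)--(vi) are proved in Section \ref{s:back}. Section \ref{s:zeros} proves (vii) and justifies Remark \ref{rem:statement}. Constants $C$ do not depend on $\eps$ in Sections \ref{s:frame}--\ref{s:back}, and differential inequalities are meant weakly.

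\section{The variational framework}\label{s:frame}

\subsection{The energy space}
Put $D=i\eps\nabla+A$ and
\[
Q(u;\Omega)=\eps^{-2}\int_\Omega|Du|^2+V|u|^2,\qquad Q(u)=Q(u;\R^3).
\]
Let $H_\eps=\{u\in L^6\cap H^1_{\rm loc}(\R^3,\mathbb C):Q(u)<\infty\}$, and let $X_\eps$ be its subspace of $G$-invariant functions. Weak solutions are understood with test functions in $H_\eps$. Since $A$ is real,
\begin{equation}\label{eq:im}
\im(\bar u\,Du)=\eps|u|\nabla|u| ,
\end{equation}
which gives the diamagnetic inequality $\eps\,\big|\e\cdot\nabla|u|\big|\le|\e\cdot Du|$ in every direction $\e$. By the Sobolev inequality,
\begin{equation}\label{eq:L6}
\|u\|_6^2\le CQ(u).
\end{equation}
Thus $H_\eps$ is a real Hilbert space with squared norm $Q$, continuously embedded in $H^1_{\rm loc}(\R^3)$. If $u\in X_\eps$, then $\e_\tau\cdot\nabla|u|=0$ and $\e_\tau\cdot Du=cu$, so that
\begin{equation}\label{eq:dia}
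|Du|^2+V|u|^2\ge\eps^2\big|\nabla|u|\big|^2+W|u|^2 .
\end{equation}
Near $\bar\Lambda$, an element of $X_\eps$ is an $H^1$ function of the two variables $(\rho,x_3)$. By Rellich's theorem, $X_\eps$ is compactly embedded in $L^q(\Lambda)$ for every $q<\infty$.

\subsection{Kato's inequality and the maximum principle}
For invariant functions, the usual proof of Kato's inequality \cite{Ka} retains the term $c^2$.

\begin{lemma}\label{lem:kato}
If $u\in X_\eps\cap C^1(\Rp)$ and $D^2u+Vu=F\in L^2_{\rm loc}$ in $\Rp$, then $-\eps^2\Delta|u|+W|u|\le|F|$ in $\Rp$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Rp)$, $s=(|u|^2+\delta^2)^{1/2}$ and $\zeta=\varphi/s$. By \eqref{eq:im},
\[
\re\big(Du\cdot\overline{D(\zeta u)}\big)=\zeta|Du|^2+\eps^2s\nabla s\cdot\nabla\zeta
=\zeta\big(|Du|^2-\eps^2|\nabla s|^2\big)+\eps^2\nabla s\cdot\nabla\varphi .
\]
Test the equation with $\zeta u$. Since $|\nabla s|\le\big|\nabla|u|\big|$, \eqref{eq:dia} gives $\int\eps^2\nabla s\cdot\nabla\varphi+W|u|^2\varphi/s\le\int|F|\varphi$. Now let $\delta\to0$.
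\end{proof}

We shall compare functions by means of the operator
\[
L=-\eps^2\Delta+\tfrac12W .
\]

\begin{lemma}\label{lem:max}
Let $T\subset\Rp$ be compact and let $z$ be locally Lipschitz in $\Rp$. If $z^+\in L^6(\R^3)$, $z<0$ on $T$ and $Lz\le0$ outside $T\cup\{0\}$, then $z\le0$.
\end{lemma}

\begin{proof}
By scaling, there are cut-off functions $\eta_k\in C_c^\infty(\Rp,[0,1])$, equal to $1$ for $1/k\le|x|\le k$, with $\|\nabla\eta_k\|_3\le C$. Testing with $\eta_k^2z^+$ gives
\[
\int|\nabla(\eta_kz^+)|^2\le\int|\nabla\eta_k|^2(z^+)^2\le C\|z^+\|^2_{L^6(\{\nabla\eta_k\ne0\})}\longrightarrow0 ,
\]
so $z^+=0$ by the Sobolev inequality.
\end{proof}

\section{The limit problem}\label{s:limit}

For $x\in\bar\Lambda$ and real $v\in H^1(\R^2)$, let
\[
Q_x(v)=2\pi\rho(x)\int_{\R^2}|\nabla v|^2+W(x)v^2\,dy,\qquad P_x(v)=2\pi\rho(x)\int_{\R^2}|v|^p\,dy .
\]

\begin{lemma}\label{lem:limit}
Let $x\in\bar\Lambda$.
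\begin{itemize}
\item[(a)] The supremum of $P_x(v)$ over radial $v\in C_c^\infty(\R^2)$ with $Q_x(v)<\M(x)$ is $\M(x)$.
\item[(b)] If $0\le v\in H^1(\R^2)$, $v\neq0$ and $-\Delta v+W(x)v\le v^{p-1}$, then $Q_x(v)\ge\M(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
After the dilation $y\mapsto\sqrt{W(x)}\,y$, the definition of $S$ becomes the sharp inequality
\[
\frac{P_x(v)}{\M(x)}\le\Big(\frac{Q_x(v)}{\M(x)}\Big)^{p/2}.
\]
By Schwarz symmetrization and density it remains sharp among radial functions in $C_c^\infty$, and (a) follows by homogeneity. In (b), testing with $v$ gives $0<Q_x(v)\le P_x(v)$, and we conclude because $p/2>1$.
\end{proof}

\section{The truncation scheme}\label{s:pen}

\subsection{The truncated functional}
The shape of the truncation is given by an explicit supersolution.

\begin{lemma}\label{lem:h}
There are $\kappa>0$ and a smooth radial function $h$, both independent of $\eps$, such that $0<h\le C(1+|x|)^{-1}$, $h^{p-1}\in L^{6/5}(\R^3)$ and, for small $\eps$,
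\[
Lh\ge\kappa\eps^2h^{p-1}\quad\text{in }\Rp .
\]
Under $(V^\infty)$, moreover, $h\in L^2(\R^3)$.
\end{lemma}

\begin{proof}
For $a\ge1$ and $t=(a^2+|x|^2)^{1/2}$ we have $-\Delta t^{-\nu}=\nu\big(3a^2-(\nu-1)|x|^2\big)t^{-\nu-4}$.

Under $(V^\infty)$, there are $\delta>0$ and $R_0\ge1$ with $W\ge\delta|x|^{-2}$ for $|x|\ge R_0$. Take $\nu=\max\{2,\frac2{p-2}\}$, $a^2=\nu R_0^2$ and $h=t^{-\nu}$, so that $h^{p-1}\le t^{-2}h\le t^{-4}$. For $|x|\le R_0$, $-\Delta h$ is bounded below by a positive constant. For $|x|\ge R_0$, we have $Lh\ge(\frac\delta2-C\eps^2)|x|^{-2}h\ge\frac\delta4h^{p-1}$.

If $(V^\infty)$ fails, then $p>4$. Take $a=1$, $\nu=\min\{2,p-3\}>1$ and $h=t^{-1}-\frac13t^{-\nu}$. Then $h^{p-1}\le t^{-\nu-2}$ and, as $\nu(\nu+2)\le8$,
\[
-\Delta h=3t^{-5}-\tfrac{\nu(\nu+2)}3t^{-\nu-4}+\tfrac{\nu(\nu-1)}3t^{-\nu-2}\ge\tfrac{\nu(\nu-1)}3h^{p-1}.\qedhere
\]
\end{proof}

By \eqref{eq:Lambda}, the set $Z=\{x\in\bar\Lambda\cap\Hh^\perp:\M(x)\le m\}$ is a nonempty compact subset of $\Lambda$, on which $\M=m$. Fix $r\in(0,1)$ such that $\Bc(x,2r)\subset\Lambda$ for all $x\in Z$, and put
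\[
W_0=\min_{\bar\Lambda}W,\qquad\gamma=\tfrac12\sqrt{W_0},\qquad\sigma=e^{-\gamma r/\eps},\qquad\psi=\sigma^{2/p}h .
\]
The exponent is chosen so that $\psi^{p-1}=\sigma^{2-2/p}h^{p-1}$ with $2/p<1<2-2/p$. For $s\ge0$ and $u\in X_\eps$, define
\[
f(x,s)=\begin{cases}s^{p-1}&\text{if }x\in\Lambda,\\ \min\{s,\psi(x)\}^{p-1}&\text{if }x\notin\Lambda,\end{cases}
\qquad
P(u)=p\,\eps^{-2}\int_{\R^3}\int_0^{|u(x)|}f(x,s)\,ds\,dx .
\]
We shall maximize $P$ on the ball
\[
\mathcal B_\eps=\{u\in X_\eps:Q(u)\le m\}.
\]
By H\"older's inequality and \eqref{eq:L6}, $\eps^{-2}\int\psi^{p-1}|u|\le C\eps^{-2}\sigma\to0$ for $u\in\mathcal B_\eps$. Hence, uniformly on $\mathcal B_\eps$ as $\eps\to0$,
\begin{equation}\label{eq:three}
\eps^{-2}\int_{\R^3}f(x,|u|)|u|=\eps^{-2}\int_\Lambda|u|^p+o(1)=P(u)+o(1).
\end{equation}

\subsection{Existence of a maximizer}

\begin{proposition}\label{prop:exist}
The functional $P$ attains its maximum on $\mathcal B_\eps$. Every maximizer $w$ satisfies $Q(w)=m$, lies in $C^{1,\alpha}_{\rm loc}(\Rp)$ for all $\alpha\in(0,1)$, and for some $\mu>0$ is a weak solution of
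\begin{equation}\label{eq:EL}
D^2w+Vw=\mu f(x,|w|)\frac w{|w|},
\end{equation}
the right-hand side being $0$ where $w=0$. In particular,
\begin{equation}\label{eq:sub}
-\eps^2\Delta|w|+W|w|\le\mu f(x,|w|)\le\mu|w|^{p-1}\quad\text{in }\Rp .
\end{equation}
\end{proposition}

\begin{proof}
If $u_n\rightharpoonup u$ in $X_\eps$, then $u_n\to u$ in $L^p(\Lambda)$ and in $L^2_{\rm loc}$, so $|u_n-u|\rightharpoonup0$ in $L^6$. The contribution of $\R^3\setminus\Lambda$ to $|P(u_n)-P(u)|$ is at most $p\eps^{-2}\int\psi^{p-1}|u_n-u|\to0$. Thus $P$ is weakly sequentially continuous, and it has a maximizer $w$, which is not $0$.

By dominated convergence, $P$ has a G\^ateaux derivative $P'(w)\in X_\eps^*$, and $P'(w)w>0$. As $\mathcal B_\eps$ is convex, $w$ also maximizes the nonzero linear form $P'(w)$ on $\mathcal B_\eps$. So $Q(w)=m$, and $w$ is a positive multiple of the Riesz representative of $P'(w)$. This is \eqref{eq:EL} for test functions in $X_\eps$. It extends to $H_\eps$ because $f(\cdot,|w|)\in L^{6/5}$ and, by \eqref{eq:sym}, neither side changes when the test function is averaged over $G$.

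The right-hand side of \eqref{eq:EL} is in $L^q_{\rm loc}$ for all $q<\infty$, and $A$, $\dv A$, $V$ are locally bounded in $\Rp$. Linear elliptic regularity gives $w\in W^{2,q}_{\rm loc}(\Rp)$ for all $q<\infty$, hence $w\in C^{1,\alpha}_{\rm loc}(\Rp)$. Lemma \ref{lem:kato} gives \eqref{eq:sub}.
\end{proof}

From now on $w_\eps$ is a maximizer, $\mu_\eps$ is its multiplier, and $x_\eps$ is a maximum point of $|w_\eps|$ on $\bar\Lambda$.

\subsection{Upper estimate of the multiplier}

\begin{proposition}\label{prop:mu}
We have $\limsup_{\eps\to0}\mu_\eps\le1$ and $\liminf_{\eps\to0}\mu_\eps|w_\eps(x_\eps)|^{p-2}\ge W_0$. In particular, $\liminf_{\eps\to0}|w_\eps(x_\eps)|>0$.
\end{proposition}

\begin{proof}
Take $x_0\in Z$ and a real radial $v\in C_c^\infty(\R^2)$ with $Q_{x_0}(v)<m$. Set
\[
u(x)=e^{i\phi(x_0)y_1}v(y),\qquad y=\big(\rho-\rho(x_0),x_3\big)/\eps .
\]
This function is $G$-invariant and, for small $\eps$, supported in $\Lambda$. We have
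\[
|Du|^2=|\nabla v|^2+\big((\phi-\phi(x_0))^2+A_3^2+c^2\big)v^2,\qquad A_3(x_0)=0,
\]
and $\eps^{-2}dx$ becomes $2\pi\rho\,dy$. So $Q(u)\to Q_{x_0}(v)<m$ and $P(u)\to P_{x_0}(v)$ as $\eps\to0$. By Lemma \ref{lem:limit}(a), $\liminf P(w_\eps)\ge m$.

Testing \eqref{eq:EL} with $w_\eps$ and using \eqref{eq:three}, we find $m=\mu_\eps(P(w_\eps)+o(1))$, which proves the first claim. The second follows because, by \eqref{eq:three} and \eqref{eq:dia},
\[
m=\mu_\eps\,\eps^{-2}\int_\Lambda|w_\eps|^p+o(1)\le\mu_\eps|w_\eps(x_\eps)|^{p-2}\frac m{W_0}+o(1).\qedhere
\]
\end{proof}

\section{Asymptotic estimates}\label{s:asym}

\subsection{The cost of a peak}
Let $B_R\subset\R^2$ be the disc of radius $R$ about $0$. We use the local bound for subsolutions \cite[Theorem 8.17]{GT}: if $0\le v\in H^1(B_2)$ and $-\dv(a\nabla v)\le F$, where the function $a$ lies between two positive constants, then
\begin{equation}\label{eq:local}
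\sup_{B_1}v\le C\big(\|v\|_{L^2(B_2)}+\|F\|_{L^2(B_2)}\big),
\end{equation}
with $C$ depending only on those constants.

\begin{lemma}\label{lem:peak}
Let $\eps_n\to0$ and let $x_n\in\bar\Lambda$ converge to $\bar x$. Then $|w_{\eps_n}(x_n)|$ is bounded. If it is also bounded away from $0$, then along a subsequence
\[
\lim_{R\to\infty}\liminf_{n\to\infty}Q\big(w_{\eps_n};\Bc(x_n,R\eps_n)\big)\ge\M(\bar x).
\]
\end{lemma}

\begin{proof}
Let $v_n(y)$, $\rho_n(y)$, $W_n(y)$ be the values of $|w_{\eps_n}|$, $\rho$, $W$ at the point whose coordinates $(\rho,x_3)$ are those of $x_n$ plus $\eps_ny$. Then $\rho_n\to\rho(\bar x)>0$ and $W_n\to W(\bar x)>0$ locally uniformly in $\R^2$. For fixed $R$ and large $n$, \eqref{eq:dia} and \eqref{eq:sub} give
\begin{gather}
2\pi\int_{B_R}\big(|\nabla v_n|^2+W_nv_n^2\big)\rho_n\,dy\le Q\big(w_{\eps_n};\Bc(x_n,R\eps_n)\big)\le m,\label{eq:en}\\
-\dv(\rho_n\nabla v_n)+\rho_nW_nv_n\le\mu_{\eps_n}\rho_nv_n^{p-1}\quad\text{in }B_R .\label{eq:subn}
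\end{gather}
So $(v_n)$ is bounded in $H^1(B_R)$, hence in $L^q(B_R)$ for all $q<\infty$. By \eqref{eq:local} and Proposition \ref{prop:mu},
\begin{equation}\label{eq:v0}
|w_{\eps_n}(x_n)|=v_n(0)\le C\big(\|v_n\|_{L^2(B_2)}+\|v_n^{p-1}\|_{L^2(B_2)}\big),
\end{equation}
which proves the first claim.

Along a subsequence, $v_n\to v\ge0$ weakly in $H^1_{\rm loc}(\R^2)$ and strongly in $L^q_{\rm loc}$ for all $q<\infty$. By \eqref{eq:en}, $v\in H^1(\R^2)$ and $Q_{\bar x}(v)$ is at most the limit in the statement. By \eqref{eq:subn} and $\limsup\mu_{\eps_n}\le1$, we have $-\Delta v+W(\bar x)v\le v^{p-1}$. If $v_n(0)$ is bounded away from $0$, then $v\ne0$ by \eqref{eq:v0}, and Lemma \ref{lem:limit}(b) gives $Q_{\bar x}(v)\ge\M(\bar x)$.
\end{proof}

\subsection{Uniqueness and location of the peak}

\begin{proposition}\label{prop:one}
As $\eps\to0$,
\begin{itemize}
\item[(a)] $|w_\eps(x_\eps)|$ stays bounded;
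\item[(b)] for every $\delta>0$ there is $R>0$ such that $|w_\eps|\le\delta$ on $\bar\Lambda\setminus\Bc(x_\eps,R\eps)$ for small $\eps$;
\item[(c)] $\dc(x_\eps,\Hh^\perp)=O(\eps)$ and $\dc(x_\eps,Z)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (a) follows from Lemma \ref{lem:peak} and the compactness of $\bar\Lambda$.

If (b) fails, there are $\eps_n\to0$ and $x_n'\in\bar\Lambda$ with $|w_{\eps_n}(x_n')|>\delta$ and $\dc(x_n',x_{\eps_n})/\eps_n\to\infty$. After extraction, Lemma \ref{lem:peak} applies to both $(x_n')$ and $(x_{\eps_n})$. For each $R$ the two tori of radius $R\eps_n$ are eventually disjoint. Since $Q(w_{\eps_n})=m$, we get $m\ge2\inf_\Lambda\M$, contrary to \eqref{eq:Lambda}.

Apply (b) with $\delta<\liminf|w_\eps(x_\eps)|$. As $|w_\eps|$ takes the same value at $x_\eps$ and at its mirror image in $\Hh^\perp$, we obtain $2\dc(x_\eps,\Hh^\perp)<R\eps$. Every limit point $\bar x$ of $(x_\eps)$ therefore lies in $\bar\Lambda\cap\Hh^\perp$, and $\M(\bar x)\le m$ by Lemma \ref{lem:peak}. That is, $\bar x\in Z$.
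\end{proof}

\section{Solutions of the initial problem}\label{s:back}

\subsection{The barrier}
Let $d=\dc(\cdot,x_\eps)$. By Proposition \ref{prop:one}(c), $\{d\le r\}\subset\Lambda$ for small $\eps$.

\begin{proposition}\label{prop:decay}
There is a constant $K$ such that, for small $\eps$,
\[
|w_\eps|\le Ke^{-\gamma\min\{d,r\}/\eps}\,h\quad\text{in }\Rp .
\]
\end{proposition}

\begin{proof}
We may assume $\mu_\eps\le2$. By Proposition \ref{prop:one}(b), there is $R$ such that $2|w_\eps|^{p-2}\le W_0/2$ in $\Lambda\setminus T$, where $T=\{d\le R\eps\}$. Hence \eqref{eq:sub} gives
\begin{equation}\label{eq:lin}
L|w_\eps|\le2\psi^{p-1}\mathbf 1_{\R^3\setminus\Lambda}\quad\text{outside }T\cup\{0\}.
\end{equation}
Let $b=\sigma\cosh\big(\gamma(r-d)^+/\eps\big)$. This function is $C^1$ across $\{d=r\}$, and
\begin{equation}\label{eq:b}
\tfrac12e^{-\gamma\min\{d,r\}/\eps}\le b\le e^{-\gamma\min\{d,r\}/\eps}.
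\end{equation}
In $\{0<d<r\}$ we have $|\nabla d|=1$ and $\Delta d=1/d+\partial_\rho d/\rho\ge-C$. As $b$ decreases in $d$ and $\eps|\nabla b|\le\gamma b$, it follows that $\eps^2\Delta b\le(\gamma^2+C\eps)b$. Since $h$ is smooth and positive on $\bar\Lambda$,
\[
L(bh)\ge\big(\tfrac12W_0-\gamma^2-C\eps\big)bh\ge0\quad\text{in }\{0<d<r\}.
\]
In $\{d>r\}$ we have $b=\sigma$, and Lemma \ref{lem:h} together with $\sigma^{1-2/p}=o(\eps^2)$ gives
\[
L(bh)\ge\kappa\eps^2\sigma h^{p-1}\ge2\psi^{p-1}.
\]
By Proposition \ref{prop:one}(a) and \eqref{eq:b}, there is $K\ge1$, independent of $\eps$, such that $z=|w_\eps|-Kbh$ is negative on $T$. By \eqref{eq:lin}, $Lz\le0$ outside $T\cup\{0\}$, and $z^+\le|w_\eps|\in L^6$. Lemma \ref{lem:max} yields $z\le0$, and \eqref{eq:b} concludes the proof.
\end{proof}

\subsection{Removing the truncation and the multiplier}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)--(vi)}]
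Outside $\Lambda$, Proposition \ref{prop:decay} gives $|w_\eps|\le K\sigma h\le\sigma^{2/p}h=\psi$ for small $\eps$. So $f(x,|w_\eps|)=|w_\eps|^{p-1}$ throughout $\Rp$, and by \eqref{eq:EL}
\[
u_\eps=\mu_\eps^{1/(p-2)}w_\eps
\]
solves \eqref{eq:nls}. Since $|u_\eps|\le Ch$, and $h\in L^2$ under $(V^\infty)$, we have (i). Assertion (ii) is contained in Proposition \ref{prop:mu}. As $u_\eps\to0$ uniformly outside $\Lambda$, the point $x_\eps$ is a global maximum point of $|u_\eps|$. Proposition \ref{prop:one}(c) gives $x_\eps\in\Lambda$ and (iii)--(v). Finally, $\min\{d,r\}\ge rd/(1+d)$, so Proposition \ref{prop:decay} gives (vi) with $\lambda=\gamma r$.
\end{proof}

\section{Zeros of the solutions}\label{s:zeros}

\subsection{Positivity of the modulus}
The first half of the next proof is the density argument of de Figueiredo and Gossez \cite{dFG}. The second is the familiar reduction to a real equation for azimuthal potentials; compare \cite{EL}, \cite[Section 7]{BCN} and \cite{AGLM}.

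\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(vii)}]
Fix $\eps$ and write $w=w_\eps$. Locally in $\Rp$ we have $|\Delta w|\le C(|\nabla w|+|w|)$. By Aronszajn's theorem \cite[Theorem 17.2.6]{Ho}, a nonzero solution of such an inequality in a connected open set cannot vanish to infinite order, in the $L^2$ sense, at any point. At a density point $x\ne0$ of $\{w=0\}$, however, the inequalities of H\"older, Sobolev and Caccioppoli would give
\[
\|w\|_{L^2(B(x,s))}\le\big|B(x,s)\cap\{w\ne0\}\big|^{1/3}\|w\|_{L^6(B(x,s))}=o(1)\,\|w\|_{L^2(B(x,2s))}\quad\text{as }s\to0,
\]
and so vanishing to infinite order. Hence $\{w=0\}$ is a null set.

If $(\nabla\times A)\cdot\e_\tau=\partial_3\phi-\partial_\rho A_3\equiv0$, then $A=\nabla\chi+c\,\e_\tau$ with $\chi$ real, locally Lipschitz and $G$-invariant. Thus $D(e^{i\chi/\eps}\varphi)=e^{i\chi/\eps}(i\eps\nabla\varphi+c\varphi\,\e_\tau)$. By \eqref{eq:dia}, $e^{i\chi/\eps}|w|$ lies in $\mathcal B_\eps$, so it is also a maximizer. Testing its equation \eqref{eq:EL} with $e^{i\chi/\eps}\varphi$, $\varphi$ real, we get $-\eps^2\Delta|w|+W|w|\ge0$ in $\Rp$. The strong maximum principle gives $|w|>0$ there.
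\end{proof}

\subsection{Two counterexamples}
The remaining statements are not part of the proof of Theorem \ref{thm:main}; they justify Remark \ref{rem:statement}. If $p=4$, $V=1+|x|^{-2}$ and $c=0$, then $\M$ is proportional to $\rho+1/\rho$ on $\Hh^\perp$. The hypotheses of the theorem then hold with $\Lambda$ a thin torus around the unit circle, whatever $\phi$ and $A_3$ are. We force zeros by means of rings of magnetic flux, as in the Aharonov--Bohm effect.

\begin{proposition}\label{prop:zeros}
Let $p=4$ and $V=1+|x|^{-2}$. There is a smooth $A=\phi\,\e_n$ satisfying \eqref{eq:sym} such that, for every integer $n\ge1$, every bounded $G$-invariant solution of \eqref{eq:nls} with $\eps=1/n$ vanishes somewhere in $\Rp$.
\end{proposition}

\begin{proof}
In the $(\rho,x_3)$-plane, let $q_k=(4k,4)$ for $k\ge1$. Let $\Omega$ be the open positive quadrant with the closed unit discs about the $q_k$ removed. Let $\mathcal F_k$ be the set of smooth $v:\Omega\to\mathbb C\setminus\{0\}$ with $|v|\le k$ and $|v(1,1)|\ge1/k$ that solve, for some $n\le k$,
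\begin{equation}\label{eq:free}
-n^{-2}\big(\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_3^2\big)v+Vv=|v|^2v\quad\text{in }\Omega .
\end{equation}

\textbf{Step 1.} \emph{There is an integer $N_k\geq1$ such that the winding number of every $v\in\mathcal F_k$ around the $k$-th disc is less than $N_k$ in absolute value.}
Otherwise, take $v_j\in\mathcal F_k$, with the same $n$, whose winding numbers tend to infinity in absolute value. By elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ to a solution $v\not\equiv0$. Smooth solutions of analytic elliptic systems are real analytic \cite{Mo}, and $\Omega$ is connected. So on some circle about $q_k$, of radius between $1$ and $2$, one of $\re v$, $\im v$, say the first, has finitely many zeros, each of finite order. By Rolle's theorem, the number of zeros of $\re v_j$ on this circle is bounded for large $j$. That number is at least twice the absolute value of the winding number of $v_j$, a contradiction.

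\textbf{Step 2.} Take $\beta\in C_c^\infty(B_1)$ with integral $2\pi$, and set
\[
\phi(\rho,x_3)=-\sum_kN_k\int_0^{|x_3|}\beta\big((\rho,t)-q_k\big)\,dt .
\]
The sum is locally finite and vanishes near $\Hh\cup\Hh^\perp$, so $A=\phi\,\e_n$ is smooth and satisfies \eqref{eq:sym}. In $\Omega$ the form $\phi\,d\rho$ is closed, with period $2\pi N_k$ around the $k$-th disc. Hence $\omega=\exp(i\int\phi\,d\rho)$ is well defined on $\Omega$ and has winding number $N_k$ around that disc.

Suppose that $u$ is a bounded invariant solution without zeros, with $\eps=1/n$. Then $v=\omega^{-n}u$ solves \eqref{eq:free}, and it belongs to $\mathcal F_k$ for large $k$. As $u$ has no zero in the $k$-th disc, the winding number of $v$ around it is $-nN_k$. This contradicts Step 1.
\end{proof}

Since \eqref{eq:Lambda} only involves $V$ on $\bar\Lambda$, it is compatible with the hypotheses of the last proposition. For positive solutions, the conclusion is classical; see the introduction of \cite{MVS}.

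\begin{proposition}\label{prop:fast}
Let $A=0$ and let $V$ vanish outside a ball. If $u$ solves \eqref{eq:nls} with $\nabla u\in L^2$ and $0<|u|\le C(1+|x|)^{-1}$ in $\Rp$, then $u\notin L^2(\R^3)$ and $p>4$.
\end{proposition}

\begin{proof}
As $\Rp$ is simply connected, $u=|u|e^{i\Theta}$, and the equation gives $\dv(|u|^2\nabla\Theta)=0$. Testing with $\eta_k\arctan\Theta$, where $\eta_k$ is as in Lemma \ref{lem:max}, we obtain
\[
\int\eta_k\frac{|u|^2|\nabla\Theta|^2}{1+\Theta^2}\le C\|u\|_6\,\|\nabla u\|_{L^2(\{\nabla\eta_k\ne0\})}\longrightarrow0 .
\]
So $\Theta$ is constant and we may assume $u>0$. For large $|x|$, $u$ is superharmonic, whence $u\ge\delta/|x|$ for some $\delta>0$, and $u\notin L^2$. If $p\le4$, the spherical mean $\tilde u(s)$ of $u$ then satisfies $-(s^2\tilde u')'\ge\delta'/s$ for large $s$, with $\delta'>0$. Integrating twice and using $\tilde u(\infty)=0$, we get $s\,\tilde u(s)\to\infty$, which contradicts the upper bound.
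\end{proof}

\end{document}
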